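\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}{Remark}
\newtheorem*{thrm}{Theorem}
\newcommand{\Ekt}{\mathbb{E}(\kappa,\tau)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Hess}{Hess}

\title{Unboundedness of the spinor energy of surfaces in 3-dimensional homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The spinor energy is the analogue of the Willmore functional given by the Dirac operator of a surface in the Heisenberg group. Berdinsky and Taimanov asked whether it is bounded from below in each genus, and whether the constant mean curvature spheres minimize it among spheres. We answer both questions negatively: its infimum is $-\infty$ in every isotopy class, and the large constant mean curvature spheres are not even local minima. We also prove that the extension of this functional to the spaces $\Ekt$ is bounded from below on closed surfaces if and only if $\kappa\geq2\tau^2$.
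\end{abstract}
{\it keywords:} Dirac Operator, Willmore Functional, Heisenberg Group, Berger Spheres, Constant Mean Curvature.\\\\
{\it subjclass:} 53C27, 53C30, 53C42, 49Q10.

\section{Introduction}

A surface of $\R^3$ can be described by a solution of a Dirac equation (see \cite{Fr,Ta}), and the Willmore functional is, up to a factor, the integral of the square of the potential of this equation. Berdinsky and Taimanov \cite{BT1} carried out the same construction in the Heisenberg group $Nil_3$ and called the resulting functional the {\it spinor energy}. In \cite{BT2}, they proved that the spheres of constant mean curvature (cmc) are critical points and all have the same energy. They also wrote the energy of a surface of revolution as a topological term plus the integral of a square. Hence it is positive on these surfaces, and the cmc spheres minimize it among spheres of revolution. Functionals with the same minimizing property were found by Berdinsky \cite{Be} for $\widetilde{PSL_2(\R)}$ and by Berdinsky and Vyatkin \cite{BV} for all the spaces $\Ekt$.

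Four problems were left open in \cite[\S5]{BT2}: to bound the energy from below in each genus, or even to show that it is positive; to show that the cmc spheres minimize it among all spheres; to extend the formula for surfaces of revolution to all surfaces; and to find the minima in each genus. One motivation was the isoperimetric problem in $Nil_3$, whose solutions are indeed the cmc spheres, by a recent theorem of Espinar and Mira \cite{EM}. As far as we know, the four problems had been treated only under rotational symmetry.

In this paper, we show that the infimum of the energy is $-\infty$ in every isotopy class of closed embedded surfaces of $Nil_3$, $\widetilde{PSL_2(\R)}$ and $\HH^2\times\R$ (Theorem \ref{thm1}). So the first two statements are false, no extension of the formula can have a nonnegative integrand, and there is no minimum in any genus. In $Nil_3$, the failure is even local: the Morse index of the cmc spheres tends to infinity with their size (Theorem \ref{thm2}). Finally, we determine all the spaces $\Ekt$ in which the energy is positive (Theorem \ref{thm3}). This requires a different construction, of nearly horizontal and nearly minimal surfaces in the Berger spheres.

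\section{Preliminaries}
We first fix the notation. For more details on the ambient spaces, see \cite{Da}. Closed surfaces are assumed to be smooth, connected and orientable.

\subsection{The spaces $\Ekt$}
Let $\kappa\in\R$ and $\tau\geq0$, with $(\kappa,\tau)\neq(0,0)$. The simply connected homogeneous manifold $\Ekt$ fibers over the simply connected surface $(\M^2(\kappa),g)$ of curvature $\kappa$. In a local trivialization, its metric is
\begin{equation}\label{metric}
g+(dz+\beta)^2,\qquad d\beta=2\tau\,dA,
\end{equation}
where $\beta$ is a 1-form on the base and $dA$ is the area form of $g$. The field $\xi=\partial_z$ is a unit Killing field. If $\kappa\leq0$, then $\Ekt$ is $\M^2(\kappa)\times\R$ with the metric (\ref{metric}), for any primitive $\beta$ of $2\tau\,dA$. We obtain $Nil_3$ if $\kappa=0$, and $\HH^2\times\R$ or $\widetilde{PSL_2(\R)}$ if $\kappa<0$. If $\kappa>0$, the space is $\Ss^2\times\R$ or a Berger sphere. We set
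$$b=\kappa-4\tau^2.$$

Let $N$ be an immersed surface with unit normal $\nu$, shape operator $S$, mean curvature $H=\frac12\mathrm{tr}\,S$ and area element $d\mu$. Its angle function is $f=\langle\nu,\xi\rangle$. The Gauss equation (\cite{Da}) reads
\begin{equation}\label{gauss}
K=\det S+\tau^2+bf^2.
\end{equation}
If $N$ is a graph $z=u$, let $Z$ be the vector field on the base dual to $du+\beta$, and let $W=\sqrt{1+|Z|^2}$. The upward normal is $(\xi-Z)/W$, where $Z$ is lifted horizontally. Therefore
\begin{equation}\label{graph}
d\mu=W\,dA,\qquad f=\frac1W,\qquad 2H=\ddiv\Big(\frac ZW\Big),
\end{equation}
the divergence being that of $g$.

\subsection{The spinor energy}
\begin{defn}[\cite{BT1,BV}]
The energy of a compact surface $N$ immersed in $\Ekt$ is
\begin{equation}\label{energy}
\En(N)=\int_N\Big(H^2+\frac\kappa4+\frac b4f^2\Big)d\mu .
\end{equation}
\end{defn}
It is invariant under rescaling of the ambient metric. In $Nil_3=\mathbb{E}(0,\frac12)$, the Dirac equation of a surface with metric $e^{2\alpha}(dx^2+dy^2)$ has potential $U=\frac12e^{\alpha}(H+\frac i2f)$, and the spinor energy of a closed surface is
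$$\int_NU^2\,dx\,dy=\frac14\int_N\Big(H^2-\frac{f^2}4\Big)d\mu=\frac14\,\En(N)$$
(see \cite{BT2}). In $\widetilde{PSL_2(\R)}$, $\En$ is the functional of \cite{Be}.

\subsection{The cmc spheres of $Nil_3$}\label{spheres}
Take $\kappa=0$, $g=dx^2+dy^2$ and $\beta=\tau(x\,dy-y\,dx)$. For $H>0$, the rotational sphere $\Sigma_H$ of mean curvature $H$ (\cite{To,FMP}) is parametrized by
\begin{equation}\label{sphere}
\Ss^2\ni X\longmapsto\frac1H\Big(X_1,\ X_2,\ \int_{-1}^{X_3}\sqrt{1+\tau^2H^{-2}(1-t^2)}\,dt\Big).
\end{equation}
Its lower half is the graph over $\{r<1/H\}$ of the radial function $u_H$ given by
\begin{equation}\label{uH}
u_H(0)=0,\qquad u_H'(r)=\frac{Hr\sqrt{1+\tau^2r^2}}{\sqrt{1-H^2r^2}}.
\end{equation}
We recall the following result.
\begin{thrm}[Berdinsky--Taimanov \cite{BT2}]
The spheres $\Sigma_H$ are critical points of $\En$, and $\En(\Sigma_H)=4\pi$. Every sphere of revolution of $Nil_3$ satisfies $\En\geq4\pi$.
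\end{thrm}

\section{Horizontal tubes in $\Ekt$, $\kappa\leq0$}\label{tubes}
\subsection{Description of the tubes}
We will use the cmc tubes around a horizontal geodesic. They appear in \cite{FMP} for $Nil_3$, and are studied in all the spaces $\Ekt$ by Manzano \cite{Ma}. We derive the formulas that we need.

Let $s(y)$ be the solution of $s''+\kappa s=0$ with $s(0)=0$ and $s'(0)=1$, and let $c=s'$. Then $c^2+\kappa s^2=1$ and $(s/c)'=c^{-2}$. We view $\Ekt$ as $\R^3$ with the metric
$$c(y)^2dx^2+dy^2+\big(dz-2\tau s(y)\,dx\big)^2 .$$
The translations in $x$ are isometries. Fix $H>0$ such that $\varepsilon:=4H^2+\kappa>0$, and set
$$P(\sigma)=\sqrt{H^2+\tau^2\sin^2\sigma},\qquad D(\sigma)=4H^2+\kappa\sin^2\sigma .$$
We define a curve $\Gamma_H:\sigma\mapsto(y(\sigma),z(\sigma))$ by
\begin{equation}\label{profile}
\frac{s(y)}{c(y)}=\frac{\sin\sigma}{2H},\qquad \frac{dz}{d\sigma}=\frac{2P\sin\sigma}{D},\qquad z(0)=0 .
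\end{equation}
The first equation can be solved for $y$ because $2H>\sqrt{-\kappa}$. It gives
\begin{equation}\label{dy}
c^2=\frac{4H^2}{D},\qquad \frac{dy}{d\sigma}=\frac{2H\cos\sigma}{D}.
\end{equation}
So $\Gamma_H$ is regular. Both functions are $2\pi$-periodic, $y$ is odd and $z$ is even. On $(0,\pi)$, $y$ is positive and $z$ is strictly increasing. Hence $\Gamma_H$ is a smooth Jordan curve, and $\R\times\Gamma_H$ is an embedded cylinder.

\subsection{The energy of the tubes}
\begin{prop}\label{tubeenergy}
The cylinder $\R\times\Gamma_H$ has constant mean curvature $H$, and $\En([0,L]\times\Gamma_H)=L\,e(H)$, where
\begin{equation}\label{e}
e(H)=H\int_0^{2\pi}\Big(\varepsilon P+\frac{bH^2\cos^2\sigma}{P}\Big)\frac{d\sigma}{D^{3/2}}.
\end{equation}
\end{prop}
\begin{proof}
Where $\cos\sigma\neq0$, the cylinder is a graph $z=u(y)$, with $u'=\frac PH\tan\sigma$. In the orthonormal frame $\{c^{-1}\partial_x,\partial_y\}$, we have
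$$Z=\Big(-\frac{\tau\sin\sigma}{H},\ \frac PH\tan\sigma\Big),\qquad W=\frac{P}{H|\cos\sigma|}.$$
The second component of $Z/W$ is $\pm\sin\sigma=\pm2Hs/c$, with the sign of $\cos\sigma$. The first one does not depend on $x$. So
$$\ddiv(Z/W)=\pm c^{-1}(2Hs)'=\pm2H,$$
and the mean curvature for the inner normal is $H$. Since $dA=c\,dx\,dy$, formulas (\ref{graph}) and (\ref{dy}) give
$$f^2=\frac{H^2\cos^2\sigma}{P^2},\qquad d\mu=\frac{4HP}{D^{3/2}}\,dx\,d\sigma .$$
Substituting in (\ref{energy}), we obtain (\ref{e}).
\end{proof}

\begin{prop}\label{negative}
We have $e(H)\to-\infty$ as $H$ decreases to $\frac12\sqrt{-\kappa}$.
\end{prop}
\begin{proof}
If $\kappa=0$, then $\tau>0$ and $D=\varepsilon=4H^2$, so that
\begin{equation}\label{enil}
e(H)=\frac12\int_0^{2\pi}P\,d\sigma-\frac{\tau^2}2\int_0^{2\pi}\frac{\cos^2\sigma}{P}\,d\sigma .
\end{equation}
As $H\to0$, the function $P$ decreases to $\tau|\sin\sigma|$. The first integral stays bounded, and the second tends to $+\infty$ by monotone convergence.

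If $\kappa<0$, then $b<0$, $D=\varepsilon+|\kappa|\cos^2\sigma$, and $H$ and $P$ stay between two positive constants as $\varepsilon\to0$. On the one hand,
$$\int_0^{2\pi}\frac{\varepsilon\,d\sigma}{D^{3/2}}\leq2\int_{\R}\frac{\varepsilon\,dt}{(\varepsilon+4|\kappa|t^2/\pi^2)^{3/2}}=\frac{2\pi}{\sqrt{|\kappa|}}.$$
On the other hand, $D^{-3/2}\cos^2\sigma$ increases to $|\kappa|^{-3/2}|\cos\sigma|^{-1}$ almost everywhere, and this function is not integrable. The result follows from (\ref{e}).
\end{proof}

\begin{rem}
In $Nil_3$, formula (\ref{enil}) can be written
$$e(H)=2\sqrt{H^2+\tau^2}\,(2\mathbf{E}-\mathbf{K}),$$
where $\mathbf{K}$ and $\mathbf{E}$ are the complete elliptic integrals of modulus $\tau/\sqrt{H^2+\tau^2}$. So $e(H)<0$ exactly when $H/\tau$ is less than a constant, which is approximately $0.46$.
\end{rem}

\section{The energy in $\Ekt$, $\kappa\leq0$}
\subsection{The results}
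Our first theorem answers the questions of Berdinsky and Taimanov.
\begin{thm}\label{thm1}
Assume that $\kappa\leq0$ and $(\kappa,\tau)\neq(0,0)$. Let $N$ be a closed surface embedded in $\Ekt$. Then there are embedded surfaces $N_L$, $L\geq0$, all isotopic to $N$, such that
$$\lim_{L\to\infty}\En(N_L)=-\infty .$$
In particular, $\En$ is unbounded from below in every genus, and the cmc spheres do not minimize it among embedded spheres.
\end{thm}
The second one concerns the Hessian of $\En$ at the critical points $\Sigma_H$. This is a quadratic form on the normal variations. Its index is the largest dimension of a subspace on which it is negative definite.
\begin{thm}\label{thm2}
Let $\kappa=0$ and $\tau>0$.
\begin{enumerate}[i)]
\item The index of $\Sigma_H$ for $\En$ tends to infinity as $H/\tau\to0$.
\item If $H/\tau$ is large enough, the Hessian of $\En$ at $\Sigma_H$ is nonnegative. Its kernel has dimension $4$, and comes from the isometries and from the variation of $H$.
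\end{enumerate}
\end{thm}

\subsection{Second variation along the plane $z=0$}
We use the model of Section \ref{spheres} with $\tau=1$, and polar coordinates $(r,\theta)$. By (\ref{graph}), the energy of a graph over a bounded domain is
$$\En(u)=\int\Big[\frac W4\Big(\ddiv\frac ZW\Big)^2-\frac1W\Big]dA,\qquad Z=\nabla u+\partial_\theta .$$
For $v$ with compact support in the domain, we set $Q_u(v)=\frac{d^2}{dt^2}\big|_{t=0}\En(u+tv)$.
\begin{lem}\label{plane}
For every large enough $\rho$, there is a smooth function $v$, compactly supported in $\{\rho<r<2\rho\}$, such that $Q_0(v)<0$.
\end{lem}
\begin{proof}
For $u=0$, we have $Z=\partial_\theta$, $W=\sqrt{1+r^2}$ and $\ddiv(Z/W)=0$. Along $u=tv$, the first derivative of $\ddiv(Z/W)$ at $t=0$ is
$$\mathcal{L}v=\ddiv\Big(\frac{\nabla v}W-\frac{v_\theta}{W^3}\,\partial_\theta\Big)=\frac1r\Big(\frac{rv_r}{W}\Big)_r+\frac{v_{\theta\theta}}{r^2W^3},$$
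and the second derivative of $1/W$ is $3v_\theta^2W^{-5}-|\nabla v|^2W^{-3}$. Hence
$$Q_0(v)=\int\Big[\frac W2(\mathcal{L}v)^2+\frac{v_r^2}{W^3}-\frac{2r^2-1}{r^2W^5}\,v_\theta^2\Big]r\,dr\,d\theta .$$
Fix a nonzero function $\chi\in C_c^\infty((1,2))$ and an integer $m\geq1$, and take
$$v=\rho^2\chi(r/\rho)\cos m\theta .$$
Write $r=\rho t$. As $\rho\to\infty$, we have $W/\rho\to t$ and $\rho\,\mathcal{L}v\to t^{-1}\chi''(t)\cos m\theta$, uniformly for $1\leq t\leq2$. Therefore
$$\lim_{\rho\to\infty}\frac{Q_0(v)}\rho=\pi\int_1^2\Big[\frac12(\chi'')^2+\frac{(\chi')^2}{t^2}-2m^2\frac{\chi^2}{t^4}\Big]dt .$$
It suffices to choose $m$ so that this limit is negative.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
\begin{proof}[Proof of Theorem \ref{thm1}]
We use the model of Section \ref{tubes}. By Proposition \ref{negative}, we can fix $H$ with $e(H)<0$. Let $\Omega$ be the closed disk bounded by $\Gamma_H$, and let $B$ be the smooth ball obtained by rounding the edges of $[-2,2]\times\Omega$. Translate $N$ into $\{x<-3\}$. Choose an embedded arc in $\{x<-1\}$ from $N$ to $\partial B$, which meets $N\cup B$ only at its endpoints, and join $N$ to $\partial B$ by a thin neck along this arc. Since $B$ is a ball disjoint from $N$, the resulting surface $N_0$ is isotopic to $N$. Moreover,
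$$N_0\cap\{|x|\leq1\}=[-1,1]\times\Gamma_H .$$
Now cut $N_0$ along $\{x=0\}$, translate the part $\{x\geq0\}$ by $L$, and insert $[0,L]\times\Gamma_H$. We get an isotopy of smooth embedded surfaces $N_L$. The translations in $x$ are isometries which preserve $\xi$, so Proposition \ref{tubeenergy} gives
$$\En(N_L)=\En(N_0)+L\,e(H)\longrightarrow-\infty .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
$i)$ By scaling, we may assume that $\tau=1$. Let $n\geq1$. Lemma \ref{plane} gives functions $v_1,\dots,v_n$ with disjoint compact supports and $Q_0(v_j)<0$. By (\ref{uH}), $u_H\to0$ smoothly on compact sets as $H\to0$. So $Q_{u_H}(v_j)<0$ for all $j$ when $H$ is small. Since $\Sigma_H$ is a critical point, $Q_{u_H}(v)$ is the value of the Hessian on the normal variation $fv$. The functions $fv_j$ are nonzero and have disjoint supports, so the index is at least $n$.

$ii)$ By scaling, we may assume that $H=1$ and that $\tau$ is small. The metric, the integrand of $\En$ and the embedding (\ref{sphere}) depend smoothly on $\tau$, up to $\tau=0$. So the Hessians, viewed as quadratic forms on $W^{2,2}(\Ss^2)$, converge in norm to the Hessian of the Willmore functional at the unit sphere of $\R^3$, which is
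$$v\longmapsto\frac12\int_{\Ss^2}\Delta v\,(\Delta v+2v).$$
This form is coercive on the $L^2$-orthogonal complement $V$ of the functions $1,X_1,X_2,X_3$. Hence, for small $\tau$, the Hessian at $\Sigma_1$ is coercive on $V$.

Its kernel contains the normal velocity of any family of critical points. We apply this to the family $\Sigma_H$ and to the flows of the Killing fields $\partial_x-\tau y\,\partial_z$, $\partial_y+\tau x\,\partial_z$ and $\partial_z$. As $\tau\to0$, the four velocities converge to a basis of the span of $1,X_1,X_2,X_3$. So they span a complement of $V$ for small $\tau$, and the result follows.
\end{proof}

\section{Positivity of the energy in $\Ekt$}
\subsection{The result}
We now consider all the values of $\kappa$ and $\tau$.
\begin{thm}\label{thm3}
Let $(\kappa,\tau)\neq(0,0)$. The following are equivalent:
\begin{enumerate}[i)]
\item $\kappa\geq2\tau^2$;
\item $\En(N)>0$ for every closed surface $N$ immersed in $\Ekt$;
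\item $\En$ is bounded from below on the closed surfaces embedded in $\Ekt$.
\end{enumerate}
\end{thm}
The main step is the following construction.
\begin{prop}\label{berger}
Let $\kappa>0$ and $\tau>0$. There are closed surfaces $N_k$ of genus $(k-1)^2$, embedded in $\Ekt$, such that
$$\En(N_k)=4\pi k\,\frac{\kappa-2\tau^2}{\kappa}+O\big(\sqrt k\,(\log k)^7\big)\qquad\text{as }k\to\infty .$$
\end{prop}
These surfaces consist of $2k$ almost horizontal sheets joined by $k$ helicoids. The axes are placed at an equilibrium of the logarithmic energy, as in the construction of helicoidal minimal surfaces of $\R^3$ by Traizet and Weber \cite{TW}. Below, $C$ denotes positive constants depending only on $\kappa$ and $\tau$, and $k$ is large.

\subsection{Algebraic surfaces in the Berger spheres}
We identify $\Ekt$ with $\Ss^3\subset\C^2$, fibered by the Hopf circles. Outside one fiber, we write its points as $(1+|\zeta|^2)^{-1/2}e^{iz/\ell}(1,\zeta)$, with $\zeta\in\C$ and $\ell=4\tau/\kappa$. The metric is (\ref{metric}), with
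$$g=\frac{4|d\zeta|^2}{\kappa(1+|\zeta|^2)^2},\qquad\beta=\ell\,\frac{\mathrm{Im}(\bar\zeta\,d\zeta)}{1+|\zeta|^2}.$$
It is invariant under $SU(2)$.

Let $p_1,\dots,p_k$ be distinct points of $\M^2(\kappa)$, and let $d_j$ be the distance to $p_j$. Let $F_j$ be a complex linear form of norm one which vanishes on the fiber over $p_j$. On $\Ss^3$, we have
$$\log|F_j|=G(d_j),\qquad\text{where}\quad G(r)=\log\sin(\sqrt\kappa\,r/2)\leq0 .$$
We set $F=F_1\cdots F_k$, $a=\ell/k$ and
$$N_k=\{\mathrm{Re}\,F=0\}\cap\Ss^3,\qquad\phi=a\log|F|=a\sum_{j=1}^kG(d_j).$$
Since the factors of $F$ are not proportional, $dF$ does not vanish outside the origin. So $\{\mathrm{Re}\,F=0\}$ is a smooth cone there, and $N_k$ is a smooth embedded surface. It is the union of the two Milnor fibers $\{\arg F=\pm\pi/2\}$ along their common boundary. Each is connected with Euler characteristic $k(2-k)$ (see \cite{Mi}), so $N_k$ is connected and has genus $(k-1)^2$.

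Let $J$ be the rotation of angle $\pi/2$ on the base.
\begin{lem}\label{formula}
Away from the points $p_j$, we have $\Delta\phi=-2\tau$. Moreover, with $W=\sqrt{1+|\nabla\phi|^2}$,
\begin{equation}\label{Ek}
\En(N_k)=\frac k2\int_{\M^2(\kappa)}\Big[\frac{\big(\Hess\phi(\nabla\phi,J\nabla\phi)\big)^2}{W^5}+\kappa W+\frac bW\Big]dA .
\end{equation}
\end{lem}
\begin{proof}
Let $q(\zeta)=F(1,\zeta)$. Outside finitely many fibers, the equation of $N_k$ is
$$z/a+\arg q(\zeta)\in\frac\pi2+\pi\mathbb{Z},\qquad z\in\R/2\pi\ell\mathbb{Z}.$$
So $N_k$ consists locally of $2k$ graphs $u=-a\arg q+\mathrm{const}$. Since $\phi=a\log|q|-\frac\ell2\log(1+|\zeta|^2)$, we have
$$du+\beta=-*d\phi,\qquad\text{that is,}\qquad Z=-J\nabla\phi .$$
Differentiating this identity gives $\Delta\phi=-2\tau$. We also have $\ddiv Z=0$, so (\ref{graph}) yields
$$2H=-W^{-2}\langle Z,\nabla W\rangle=W^{-3}\Hess\phi(\nabla\phi,J\nabla\phi).$$
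Now (\ref{Ek}) follows from (\ref{graph}) and (\ref{energy}).
\end{proof}

\subsection{Choice of the axes}
From now on, $(p_1,\dots,p_k)$ maximizes $\sum_{i\neq j}G(d_j(p_i))$. Such points are called elliptic Fekete points. They exist, and they are distinct because $G(0)=-\infty$. For each $i$, the function
$$\phi_i=a\sum_{j\neq i}G(d_j)$$
attains its maximum at $p_i$. We set
$$d=\min_jd_j,\qquad V_i=\{d_i=d\},\qquad\Lambda=\log k .$$
The first point of the next lemma is classical (\cite{RSZ}), and we include a short proof.
\begin{lem}\label{fekete}
\begin{enumerate}[i)]
\item The distance between two of the points $p_j$ is at least $\delta=C^{-1}k^{-1/2}$.
\item On $V_i$, we have $|\Hess\phi_i|\leq C\Lambda$ and $|\nabla\phi_i|\leq C\Lambda d$.
\item Everywhere, $d\leq R:=C\sqrt{\Lambda/k}$.
\end{enumerate}
\end{lem}
\begin{proof}
$i)$ We may assume that $p_i$ is the point $\zeta=0$. Then
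$$e^{\phi_i/a}=|q_i(\zeta)|\,(1+|\zeta|^2)^{-(k-1)/2},$$
where $q_i$ is a polynomial whose roots are the other points $p_j$ of the chart. This function is maximal at $0$, so $|q_i|\leq\sqrt e\,|q_i(0)|$ for $|\zeta|\leq k^{-1/2}$. By Jensen's formula, $q_i$ has no root with $|\zeta|<(ek)^{-1/2}$.

$ii)$ Let $x\in V_i$. By $i)$, we have $d_j(x)\geq\delta/2$ for $j\neq i$, and a disk of radius $r\geq\delta/2$ contains at most $Ckr^2$ of the points. Summing over dyadic annuli centered at $x$, we get
$$\sum_{j\neq i}d_j(x)^{-2}\leq Ck\Lambda .$$
Since $|\Hess G(d_j)|\leq Cd_j^{-2}$, this proves the first estimate. A minimizing geodesic from $p_i$ to $x$ stays in $V_i$, and $\nabla\phi_i(p_i)=0$. The second estimate follows by integration along this geodesic.

$iii)$ Let $M=\max\phi$. As $G\leq0$, we have $M\leq\phi_i(p_i)$ for every $i$. The circle $\{d_i=\delta/3\}$ lies in $V_i$, and on it $ii)$ gives
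$$\phi=\phi_i+aG(\delta/3)\geq\phi_i(p_i)-C\Lambda\delta^2-C\Lambda/k\geq M-C\Lambda/k .$$
The function $\phi$ is superharmonic on $\{d\geq\delta/3\}$, so $\phi\geq M-C\Lambda/k$ on this whole set. Now let $x$ satisfy $d(x)\geq\delta$. The disk of radius $r=d(x)/2$ centered at $x$ is contained in this set. Since $\Delta\phi=-2\tau$ there, $\phi(x)$ exceeds the mean of $\phi$ on the boundary circle by at least $\tau r^2/2$. Hence $\tau r^2/2\leq C\Lambda/k$.
\end{proof}

\subsection{Proof of Proposition \ref{berger} and Theorem \ref{thm3}}
\begin{proof}[Proof of Proposition \ref{berger}]
Let $\eta=a/d+d$. On $V_i\setminus\{p_i\}$, we write $\phi=h+\phi_i$ with $h=aG(d_i)$. The function $h$ is radial, and $d\leq R$ is small. Therefore
$$\Hess h(\nabla h,J\nabla h)=0,\qquad \frac a{Cd}\leq|\nabla h|\leq\frac ad,\qquad|\Hess h|\leq\frac{Ca}{d^2}.$$
By Lemma \ref{fekete}, $|\nabla\phi_i|\leq C\Lambda d\leq C\Lambda R$, and this tends to $0$. So
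\begin{equation}\label{est1}
|\nabla\phi|\leq C\Lambda\eta\qquad\text{and}\qquad\eta\leq CW .
\end{equation}
Using the vanishing of $\Hess h(\nabla h,J\nabla h)$, we obtain
\begin{align*}
|\Hess\phi(\nabla\phi,J\nabla\phi)|&\leq|\Hess\phi_i|\,|\nabla\phi|^2+|\Hess h|\,|\nabla\phi_i|\,\big(|\nabla\phi|+|\nabla h|\big)\\
&\leq C\Lambda^3\eta^2+C\,\frac a{d^2}\cdot\Lambda d\cdot\Lambda\eta\ \leq\ C\Lambda^3\eta^2 .
\end{align*}
By (\ref{est1}), the first term of the integrand in (\ref{Ek}) is at most $C\Lambda^6\eta^4W^{-5}\leq C\Lambda^6\eta$. Moreover, $|W-1|$ and $|W^{-1}-1|$ are at most $|\nabla\phi|\leq C\Lambda\eta$. So the integrand differs from $\kappa+b$ by at most $C\Lambda^6\eta$. Finally, $V_i\subset\{d_i\leq R\}$, which gives
$$\int_{\M^2(\kappa)}\eta\,dA\leq\sum_{i=1}^k\int_{\{d_i\leq R\}}\frac a{d_i}\,dA+CR\leq CkaR+CR\leq CR .$$
The base has area $4\pi/\kappa$, and $\kappa+b=2(\kappa-2\tau^2)$. We conclude that
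$$\En(N_k)=4\pi k\,\frac{\kappa-2\tau^2}\kappa+O(k\Lambda^6R),$$
and $k\Lambda^6R\leq C\sqrt k\,\Lambda^7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Assume $i)$. Then $\kappa>0$, and the integrand of $\En$ is
$$H^2+\frac\kappa4(1-f^2)+\frac{\kappa-2\tau^2}2f^2\geq0 .$$
If it vanished identically, we would have $f^2\equiv1$ and $2\tau^2=\kappa>0$. The surface would be tangent to the kernel of $dz+\beta$, which is impossible since $d\beta\neq0$. This proves $ii)$, and $ii)$ clearly implies $iii)$.

Now assume that $\kappa<2\tau^2$. If $\kappa\leq0$, then $iii)$ fails by Theorem \ref{thm1}. If $\kappa>0$, then $\tau>0$, and $iii)$ fails by Proposition \ref{berger}.
\end{proof}

\begin{rem}
In the Berger spheres, the use of large genus cannot always be avoided. Let $S^\circ$ be the trace-free part of $S$. By (\ref{gauss}) and the Gauss--Bonnet formula, every closed surface of $\Ekt$ satisfies
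$$\En(N)=\frac\pi2\chi(N)+\int_N\Big(\frac34H^2+\frac18|S^\circ|^2+\frac{\kappa-\tau^2}4\Big)d\mu .$$
So, for $\tau^2\leq\kappa<2\tau^2$, the energy is bounded from below in each genus, but not uniformly in the genus. We have not determined for which values of $\kappa/\tau^2$ in $(0,1)$ a lower bound in each genus exists.
\end{rem}

\end{document}
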